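\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Edge-to-edge decompositions of metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact length surface has an edge-to-edge decomposition into arbitrarily small geodesic polygons with at most twelve sides. This refines a theorem of Creutz--Romney, whose convex triangles need not meet along entire sides. Twelve cannot be replaced by six; in particular, geodesic triangulations in the classical sense need not exist. No bound on the number of sides is possible if the polygons must be convex, or if the surface may be non-compact.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
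Cutting a surface into small geodesic triangles is the first step in approximating it by polyhedra. Alexandrov and Zalgaller \cite[Thm.~III.2]{AZ} carried out this step for surfaces of bounded curvature. Creutz and Romney \cite{CR} showed that no curvature assumption is needed: every length surface with piecewise geodesic boundary is a locally finite union of non-overlapping convex triangles of arbitrarily small diameter. Their theorem underlies the approximation and uniformization results of Ntalampekos and Romney \cite{NR1,NR2}; see also \cite{CHRT,Moh}.

In these works a vertex of one triangle may lie in the middle of a side of another, and the number of such vertices on a side is not controlled. It is natural to ask whether a triangulation in the classical sense exists. For Riemannian surfaces, Georgakopoulos and Vigolo \cite{GV} construct classical triangulations with metric control. They separate overlapping curves by a perturbation which, as they point out, is unavailable on general length surfaces. See Davies \cite{Dav} for related obstructions of a coarse nature.

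We show that the triangles of \cite{CR} can always be cut into pieces of bounded complexity that fit together along entire sides. For closed surfaces the result reads as follows.

\begin{thm}\label{thm:main}
Let $X$ be a geodesic metric space homeomorphic to a closed surface, and let $\varepsilon>0$. Then $X$ has an edge-to-edge decomposition into polygons with at most twelve sides and diameter at most $\varepsilon$. It may be chosen to refine a decomposition into convex triangles of diameter at most $\varepsilon$.
\end{thm}

Here a \emph{polygon} is a closed disk bounded by finitely many shortest paths, and \emph{edge-to-edge} means that two polygons meet only in common vertices and common sides. Precise definitions are in Section~\ref{sec:prelim}. Theorem~\ref{thm:main} follows from \cite{CR} and the next statement, which also allows a boundary.

\begin{thm}\label{thm:gen}
Every decomposition of a compact length surface into polygons has an edge-to-edge refinement whose polygons have at most twelve sides.
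\end{thm}

One would like to replace twelve by three, to make the polygons convex, and to drop compactness. We prove that each of these three improvements, taken on its own, is impossible.

The first obstruction is a shortage of geodesics. A \emph{$k$-star} consists of $k$ geodesics that start at one point and are otherwise disjoint.

\begin{thm}\label{thm:star}
Every closed surface $\Sigma$ carries a geodesic metric without $4$-stars. For this metric, every edge-to-edge decomposition with more than twelve polygons contains one with at least six sides. If $\chi(\Sigma)<0$, then every edge-to-edge decomposition contains a polygon with at least seven sides.
\end{thm}

Stars have been studied in random geometry. Miller and Qian \cite[Thm.~1.4]{MQ} proved that the Brownian sphere almost surely has no $6$-star. By Euler's formula, this already excludes simplicial geodesic triangulations of that space with more than twelve vertices, although we have not seen this consequence recorded. The Brownian sphere does contain $4$-stars \cite{LG}. We also give an elementary Finsler torus with no geodesic triangulation at all; see Proposition~\ref{prop:torus}.

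The second obstruction concerns convexity. Call two polygons \emph{neighbours} if they share an arc.

\begin{thm}\label{thm:convex}
Every closed surface carries a geodesic metric of finite Hausdorff $2$-measure with the following property. For each $N$ there is $\varepsilon>0$ such that every decomposition into convex polygons of diameter at most $\varepsilon$ contains a polygon with more than $N$ sides or more than $N$ neighbours. For any single $N$, there is such a metric that is bi-Lipschitz equivalent to a Riemannian one.
\end{thm}

Thus the number of neighbours of a triangle in \cite{CR} cannot be bounded, and neither can the number of sides in a convex edge-to-edge decomposition. Consider the three conditions that the polygons be convex, fit edge to edge, and have boundedly many sides. On a closed length surface, any two of them can be met by arbitrarily small polygons, by \cite{CR}, Lemma~\ref{lemm:graph} and Theorem~\ref{thm:main}. In general all three cannot.

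Finally, in contrast to \cite{CR}, compactness is essential.

\begin{thm}\label{thm:plane}
There is a complete geodesic metric on the plane for which, in every edge-to-edge decomposition, the diameters or the numbers of sides of the polygons are unbounded.
\end{thm}

The least integer that can replace twelve in Theorem~\ref{thm:main} therefore lies between $7$ and $12$. We have not been able to determine it.

\subsection{Organization and outline of proof}
Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:cuts} we cut an arbitrary polygon by two or three shortest paths so that no piece inherits much more than half of the vertices. This is a continuous relative of the shortest-path separators for planar graphs of Lipton--Tarjan \cite{LT} and Thorup \cite{Tho}. A cut adds vertices to adjacent polygons, which may then need cutting themselves. In Section~\ref{sec:proof} we exhibit a quantity that decreases at every cut, which proves Theorems~\ref{thm:main} and~\ref{thm:gen}.

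Theorems~\ref{thm:star}, \ref{thm:convex} and~\ref{thm:plane} are proved in Sections~\ref{sec:star}, \ref{sec:convex} and~\ref{sec:plane}, respectively. Each example is built from a graph whose faces are filled in without creating shortcuts, a device also used for an example in \cite[Sec.~3]{CR}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Metric geometry}
Our general reference is \cite{BBI}. A \emph{geodesic} is a non-constant shortest path, and we identify it with its image. A \emph{length surface} is a length space homeomorphic to a connected $2$-manifold, possibly with boundary. If it is complete, then any two distinct points are joined by a geodesic. A subset is \emph{convex} if any two distinct points of it are joined by a geodesic lying in the subset.

Several of our metrics are obtained by integrating a lower semicontinuous length element along curves and taking the infimum. Wherever the length element is locally comparable to a Riemannian one, the length of a curve in the resulting metric equals this integral; compare \cite[Thm.~2.4.3]{BBI}.

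\subsection{Polygons and decompositions}
A \emph{polygon} is a closed topological disk $Q$ whose boundary circle $\partial Q$ is divided by $n(Q)\geq2$ \emph{vertices} into $n(Q)$ geodesics, the \emph{sides}. We write $Q^\circ=Q\setminus\partial Q$. A \emph{triangle} is a polygon with at most three sides.

A \emph{decomposition} of a surface is a locally finite cover by polygons $Q$ for which the sets $Q^\circ$ are pairwise disjoint. It is \emph{edge-to-edge} if the intersection of any two distinct polygons is a union of common vertices and common sides. It \emph{refines} another decomposition if each of its polygons lies in a polygon of the other. We use the following part of the main theorem of \cite{CR}.

\begin{thm}[\cite{CR}, Thm.~1.2]\label{thm:CR}
For each $\varepsilon>0$, a length surface with piecewise geodesic boundary has a decomposition into convex triangles of diameter at most $\varepsilon$.
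\end{thm}

If the number of sides does not matter, the edge-to-edge condition is easily arranged.

\begin{lemm}\label{lemm:graph}
Any decomposition of a compact length surface becomes edge-to-edge after finitely many boundary points of its polygons are declared to be vertices.
\end{lemm}
\begin{proof}
Cap each boundary circle of the surface with a disk. The polygons and caps form a finite cover of a closed surface $\Sigma$ by disks with disjoint interiors. If three of these disks have $r$ common points, then joining these points to a centre in each disk embeds $K_{3,r}$ in $\Sigma$. Euler's formula then gives $3r\leq2(r+3-\chi(\Sigma))$. Hence only finitely many points lie in three or more disks. Declare each of these points, and each original vertex, to be a vertex of every polygon containing it.

Let $e$ be a side of a polygon $Q$ with its endpoints removed. Each point of $e$ lies in exactly one disk other than $Q$. Since the disks are closed and $e$ is connected, this disk is the same for all points of $e$. If it is a polygon, then the closure of $e$ is one of its sides.
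\end{proof}

\section{Balanced cuts}\label{sec:cuts}
In this section $Q$ is a polygon with $n$ vertices in a compact length surface. It is not assumed to be convex. For $p\in Q$, let $\Pi(p)$ be the set of points of $\partial Q$ nearest to $p$.

\begin{lemm}\label{lemm:centre}
There are a point $p\in Q^\circ$ and a set $A\subset\Pi(p)$ of two or three points such that each component of $\partial Q\setminus A$ contains at most $\lceil n/2\rceil$ vertices.
\end{lemm}
\begin{proof}
Identify $Q$ topologically with the closed unit disk so that the vertices are equally spaced. We claim that the origin lies in the Euclidean convex hull of $\Pi(p)$ for some $p$.

Suppose not. Then for each $p$ there is a vector $v$ with $\langle v,a\rangle>0$ for all $a\in\Pi(p)$. By compactness, the same $v$ works for all points near $p$. A partition of unity gives a continuous vector field $v(p)$ with this property. It has no zeros, and $\langle v(p),p\rangle>0$ on $\partial Q$ because there $\Pi(p)=\{p\}$. Hence $p\mapsto-v(p)/|v(p)|$ has no fixed point, contrary to Brouwer's theorem.

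For $p$ as in the claim, Carath\'eodory's theorem gives a set $A\subset\Pi(p)$ of two or three points whose convex hull contains the origin. In particular $p\notin\partial Q$. Each component of $\partial Q\setminus A$ is an open arc of angle at most $\pi$, and so contains at most $\lceil n/2\rceil$ vertices.
\end{proof}

Geodesics from $p$ to the points of $A$ may meet in a complicated set. The next lemma extracts a tree from them.

\begin{lemm}\label{lemm:cut}
Let $p\in Q^\circ$, and let $A\subset\Pi(p)$ consist of $m\in\{2,3\}$ points. Then $Q$ can be cut edge to edge into $m$ polygons, one for each component of $\partial Q\setminus A$, so that the vertices on $\partial Q$ are the old vertices and the points of $A$. If a component contains $k$ old vertices, then its polygon has at most $k+m+1$ sides.
\end{lemm}
\begin{proof}
Write $A=\{a_1,\dots,a_m\}$ and choose geodesics $\gamma_i$ from $p$ to $a_i$. Since $a_i$ is a nearest point, $\gamma_i\setminus\{a_i\}\subset Q^\circ$. Let $q$ be the last point of $\gamma_2$ that lies on $\gamma_1$. If $m=2$, cut along the arc $\gamma_1[q,a_1]\cup\gamma_2[q,a_2]$ and declare $q$ to be a vertex.

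If $m=3$, let $q'$ be the last point of $\gamma_3$ on the tree $Y=\gamma_1\cup\gamma_2[q,a_2]$. The smallest subtree of $Y\cup\gamma_3[q',a_3]$ containing $A$ is a tripod with branch point $q$ or $q'$. The points $q$ and $q'$ divide it into subarcs of the $\gamma_i$. Cut along this tripod and declare $q$ and $q'$ to be vertices.

In both cases the pieces are closed disks, by the Schoenflies theorem. Each has $k$ vertices in its component of $\partial Q\setminus A$, two in $A$, and at most $m-1$ in $Q^\circ$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Define the \emph{excess} of a polygon $Q$ to be $\max\{n(Q)-9,0\}$. The excess of a finite decomposition is the sum of the excesses of its polygons.

\begin{prop}\label{prop:excess}
If an edge-to-edge decomposition of a compact length surface contains a polygon with at least thirteen sides, then it has an edge-to-edge refinement of smaller excess.
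\end{prop}
\begin{proof}
Let $Q$ have $n\geq13$ sides, so that its excess is $n-9$. Take $p$ and $A$ from Lemma~\ref{lemm:centre}, and let $k$ be the largest number of vertices in a component of $\partial Q\setminus A$. We cut $Q$ by Lemma~\ref{lemm:cut}, using some or all of the points of $A$.

A point used in the cut that is not already a vertex lies inside a side of at most one other polygon. We make it a vertex of that polygon too. This keeps the decomposition edge-to-edge, and it raises the excess of that polygon by at most one.

Suppose that $k\geq6$. Use only the two endpoints of a component with $k$ vertices. The two pieces have at most $k+3$ and $n-k+3$ sides. Since $n-k\geq\lfloor n/2\rfloor\geq6$, their total excess is at most $(k-6)+(n-k-6)=n-12$. The other polygons gain at most $2$, and $n-10<n-9$.

Suppose that $k\leq5$. Use all of $A$. Each piece has at most nine sides and hence no excess. The other polygons gain at most $3$, and $3<n-9$.
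\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gen}]
Make the given decomposition edge-to-edge by Lemma~\ref{lemm:graph}, and apply Proposition~\ref{prop:excess} as long as possible. The excess is a non-negative integer, so the process stops. This proves Theorem~\ref{thm:gen}. Starting from the decomposition of Theorem~\ref{thm:CR} gives Theorem~\ref{thm:main}.
\end{proof}

\section{Surfaces with few geodesic stars}\label{sec:star}
A vertex of degree $k$ in an edge-to-edge decomposition is the centre of a $k$-star. Through Euler's formula, a bound on stars therefore restricts the number of sides.

\subsection{A Finsler torus}
We begin with a simple example.

\begin{prop}\label{prop:torus}
The torus $\mathbb R^2/(2\pi\mathbb Z)^2$ with the length element $|dx|+(2+\cos x)|dy|$ has no edge-to-edge decomposition into triangles.
\end{prop}
\begin{proof}
Lift a geodesic to a shortest curve $(x(t),y(t))$ in the plane. Let $Z$ be the finite set on which $2+\cos x$ attains its minimum over the range of $x(t)$. Compare the curve with one that has the same horizontal motion and performs all of its net vertical motion at a single value $x\in Z$. This shows that $y(t)$ is constant on every time interval where $x(t)\notin Z$.

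For a short time, $x(t)$ avoids $Z\setminus\{x(0)\}$. If it leaves $x(0)$ during this time, then the curve moves horizontally and, being injective, cannot return. Hence every geodesic begins with a horizontal or a vertical segment, and there is no $5$-star.

An edge-to-edge decomposition into triangles with $V$ vertices, $E$ edges and $F$ faces would satisfy $2E\leq4V$ and $2E\leq3F$. This gives $0=V-E+F\geq E/6$, which is absurd.
\end{proof}

\subsection{An increasing sequence of graphs}
We turn to Theorem~\ref{thm:star}. The idea is to fill $\Sigma$ with ever finer trivalent graphs, so that geodesics from a point off the graphs must pass through one of three gates at infinitely many scales.

Fix a Riemannian distance $d_0$ on $\Sigma$. We construct finite connected graphs $G_1\subset G_2\subset\cdots$ in $\Sigma$, of maximal degree three, each with a length structure extending the previous one. The closures of the components of $\Sigma\setminus G_n$ will be closed disks, called the \emph{cells} of $G_n$. Each cell is declared to be \emph{plain}, \emph{collar} or \emph{core}.

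The boundary of a collar cell consists, in cyclic order, of a \emph{base} $I$ of length $|I|$, a \emph{leg} of some length $h<|I|/2$, a \emph{rung} of length $2|I|$, and a second leg of length $h$. The rung is longer than the rest of the boundary, so
\begin{equation}\label{eq:rung}
\text{no shortest path contains an entire rung.}
\end{equation}

Let $G_1$ be the dual graph of a triangulation of $\Sigma$, with any edge lengths and with all cells plain. To obtain $G_{n+1}$, we treat the cells $F$ of $G_n$ one at a time and insert a graph into each, dividing it into \emph{children}. We always attach at points that currently have degree two. Let $p$ denote the perimeter of $F$.

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{$F$ is plain.} Divide $\partial F$ into three arcs of length less than $p/2$. At the division points attach three legs of the same small length. Above each arc $I$, join the tips of the legs by a rung of length $2|I|$. This gives three collar cells and a core cell of perimeter $2p$.

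\item \emph{$F$ is a collar cell} with base $I$ and legs of length $h$. Choose a point $c$ in the middle third of $I$, dividing it into $I'$ and $I''$, and a small $h'<\min\{h,|I|/6\}$. Attach a new leg of length $h'$ at $c$. Join its tip to the points at height $h'$ on the two old legs, by rungs of lengths $2|I'|$ and $2|I''|$. This gives collar cells with bases $I'$ and $I''$, and a core cell of perimeter less than $5|I|$. We draw the two new collar cells within $d_0$-distance $1/n$ of their bases.

\item \emph{$F$ is a core cell.} Identify $F$ with a round Euclidean disk of circumference $p$, preserving lengths on the boundary. Insert the part inside this disk of a fine regular hexagonal grid in general position, and give each inserted arc twice its Euclidean length. The children are Euclidean convex sets, hence disks, and we declare them plain. We take the grid so fine that they have perimeter at most $p/20$ and $d_0$-diameter at most $1/n$.
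\end{enumerate}

In each case, an inserted arc joining two points of $\partial F$ is strictly longer than some arc of $\partial F$ joining them. In (a), each rung is longer than its base. In (b), we have $2|I'|+h'>|I'|+h'$, likewise for $I''$, and $2|I|>|I|+2h'$. In (c), twice a chord exceeds the shorter circular arc. By induction,
\begin{equation}\label{eq:noshort}
\text{for $m\geq n$, shortest paths in $G_m$ with endpoints in $G_n$ lie in $G_n$.}
\end{equation}
Thus the path metrics of the $G_n$ combine to a metric $d$ on $G_\infty=\bigcup_nG_n$.

\subsection{Passing to the limit}

\begin{lemm}\label{lemm:limit}
The metric $d$ extends to a geodesic metric on $\Sigma$ that induces its topology. The diameters of the cells of $G_n$ tend to zero uniformly, and every geodesic with endpoints in $G_n$ lies in $G_n$.
\end{lemm}
\begin{proof}
Consider an infinite nested sequence of cells, one from each $G_n$. If it contains infinitely many core cells, then its $d_0$-diameters tend to zero by (c). Otherwise it eventually consists of collar cells. By (b), it then shrinks to the common point of their bases, which belongs to $G_\infty$. By K\"onig's lemma, the $d_0$-diameters of the cells of $G_n$ tend to zero uniformly. In particular, $G_\infty$ is dense in every arc of $\Sigma$.

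Define $\sigma(F)$ to be $10p$ for a plain cell, $10|I|$ for a collar cell and $p$ for a core cell. The perimeter of $F$ is at most $\sigma(F)$, and each point of the graph inserted into $F$ is within distance $\sigma(F)$ of $\partial F$. Every child $F'$ satisfies $\sigma(F')\leq\frac23\sigma(F)$. Summing a geometric series gives
\[
\diam_d(F\cap G_\infty)\leq7\sigma(F),
\]
and this tends to zero uniformly over the cells of $G_n$. For fixed $n$, points that are sufficiently close for $d_0$ lie in intersecting cells of $G_n$. Hence $d$ is uniformly continuous with respect to $d_0$, and it extends to a continuous pseudometric on $\Sigma$.

Given $x\neq y$, choose $n$ so that the union $U$ of the cells of $G_n$ containing $x$ is disjoint from the corresponding union $U'$ for $y$. These sets are neighbourhoods of $x$ and $y$. Every path from $U$ to $U'$ meets both $U\cap G_n$ and $U'\cap G_n$, so
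\[
d(x,y)\geq d(U\cap G_n,U'\cap G_n)>0.
\]
Thus $d$ is a continuous metric on the compact space $\Sigma$, and so induces its topology. Midpoints exist in the dense set $G_\infty$, hence in $\Sigma$ by compactness. Therefore $d$ is geodesic.

Finally, let $\gamma$ be a geodesic with endpoints in $G_n$. Any point of $\gamma\cap G_m$, where $m\geq n$, lies on a shortest path in $G_m$ between these endpoints. By \eqref{eq:noshort} it lies in $G_n$. Such points are dense in $\gamma$, so $\gamma\subset G_n$.
\end{proof}

It follows that a geodesic whose endpoints lie outside the interior of a cell avoids that interior altogether.

\subsection{Proof of Theorem~\ref{thm:star}}
Suppose that four geodesics form a star with centre $z$. Each of them meets $G_\infty$ at a point other than $z$. If $z\in G_\infty$, then by Lemma~\ref{lemm:limit} all four have initial segments in a single $G_n$. This is impossible, since $G_n$ has maximal degree three.

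So $z\notin G_\infty$, and $z$ is interior to a nested sequence of cells $F_1\supset F_2\supset\cdots$. As seen in the proof of Lemma~\ref{lemm:limit}, infinitely many of them are core cells, so infinitely many are plain. Choose a plain cell $F=F_k$ so small that all four geodesics leave it. Let $T=F_l$ be the first core cell after it.

Let $H$ be the union of the graphs inserted into $F_k,\dots,F_{l-1}$. It consists of pairwise disjoint legs, each with one foot on $\partial F$, and of rungs, each meeting the rest of $H$ only at its endpoints. The boundary $\partial T$ lies in $H$ and meets exactly three of these legs. The endpoints of its rungs lie on these three legs.

For one of the four geodesics, consider the subarc from its first point on $\partial T$ to its first point on $\partial F$. The graph $H$ divides $F$ into cells of various generations, and the endpoints of the subarc are interior to none of them. So the subarc lies in $H$. By \eqref{eq:rung} it cannot pass from one leg to another, and hence it ends at the foot of one of the three legs meeting $\partial T$. Two of the four geodesics therefore pass through the same foot, a contradiction.

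Now take an edge-to-edge decomposition with $V$ vertices and $E$ edges. All degrees are at most three, so $2E\leq3V$. Since $\sum_Qn(Q)=2E$, Euler's formula gives
\[
\sum_Q\bigl(6-n(Q)\bigr)=6\chi(\Sigma)-6V+4E\leq6\chi(\Sigma)\leq12.
\]
Both remaining assertions follow. \qed

\section{Convex polygons}\label{sec:convex}
The example for Theorem~\ref{thm:convex} is an infinite stack of thin flat triangles whose boundaries are very cheap to travel along. We show that if one triangle lies in a single polygon of the decomposition, then so does the next larger one.

\subsection{A stack of triangles}
Fix $N\geq3$ and put $M=30N^3$. Let $P_0$ be the Euclidean triangle with corners
\[
o=(-M,-3),\qquad u=(M,-1),\qquad v=(M,-5).
\]
We call $[o,u]$ its top, $[o,v]$ its bottom and $[u,v]$ its short side. Its perimeter is at most $5M$. Put $\phi(x,y)=(-x/2,y/2)$ and $P_k=\phi^k(P_0)$.

The bottom of $P_1$ is the middle half $J_0$ of the top of $P_0$, and $P_1$ lies above $P_0$. By induction, all $P_k$ with $k\geq2$ lie in the set $\{|x|\leq M/4,\ y\geq-1-x/M\}$, which has positive distance from $P_0$. Thus $P_k\cap P_{k+1}=J_k:=\phi^k(J_0)$, non-consecutive triangles are disjoint, and the triangles converge to the origin. Let $S_0$ be the open segment of the top between $o$ and $J_0$, and put $S_k=\phi^k(S_0)$.

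Let $\Gamma=\{0\}\cup\bigcup_k\partial P_k$. There is a constant $K$ such that any $a,b\in\Gamma$ are joined in $\Gamma$ by a path of Euclidean length at most $K|a-b|$. Indeed, by self-similarity we may assume that $a\in\partial P_0$. Then either both points lie in $\partial P_0\cup\partial P_1$, a connected finite union of segments, or $|a-b|$ is bounded below and we use that $\Gamma$ has finite length.

Choose $0<\lambda<\min\{1/K,1/(5M)\}$ and put $\mu=\lambda/10$. Define
\[
\rho=\lambda\ \text{ on }\textstyle\bigcup_kS_k,\qquad \rho=\mu\ \text{ on the rest of }\Gamma,\qquad \rho=1\ \text{ off }\Gamma.
\]
This function is lower semicontinuous. Take a Riemannian metric on the given closed surface that contains the flat disk $B(0,10M)$, and let $X$ be the surface with length element $\rho\,ds$. Then $X$ is geodesic and bi-Lipschitz equivalent to the Riemannian surface. The triangles lie in $B(0,2M)$, so geodesics between their points stay in $B(0,10M)$.

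When working with $P_k$, we use the coordinates given by $\phi^{-k}$, multiply lengths by $2^k$, and drop the index. Thus $P=P_k$ has corners $o,u,v$ and marked segments $J$ and $S$.

\begin{lemm}\label{lemm:geod}
The following hold in $X$.
\begin{enumerate}[label=(\roman*)]
\item A geodesic meets $P^\circ$ in at most two straight segments, each of length at most $5$. It misses $P^\circ$ if its endpoints are not in $P^\circ$.
\item A straight segment on which $\rho=\mu$ is the only geodesic between its endpoints.
\item Every geodesic from $o$ to a point of $J$ contains $u$ and $v$.
\item If a geodesic segment in $P^\circ$ ends on a side of $P$, away from the corners, then both angles it forms with that side are at least $\arccos\lambda$.
\end{enumerate}
\end{lemm}
\begin{proof}
Since $\lambda K<1$, a geodesic with endpoints in $\Gamma$ lies in $\Gamma$. Hence every geodesic meets $\Gamma$ in a connected set, and it is straight in $P^\circ$. Each point of $P$ is within distance $2$ of $\partial P$, and $\partial P$ has length at most $5M\lambda<1$ in $X$. This proves (i). Part (ii) holds because $\rho\geq\mu$.

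A geodesic as in (iii) lies in $\Gamma$, so it traverses all of $S$ or all of the short side. The length of $S$ in $X$ exceeds $\lambda M/2$. The route through $v$ and $u$ has length at most $5M\mu=\lambda M/2$, so the first option is excluded.

For (iv), let $[b,a]$ be the segment, with $a\in\partial P$, and let $\theta$ be one of the two angles. Moving $a$ by Euclidean distance $s$ along the corresponding direction of the side gives
\[
|b-a|=d(b,a)\leq|b-a|-s\cos\theta+\lambda s+o(s).
\]
Hence $\cos\theta\leq\lambda$.
\end{proof}

\subsection{Convex polygons along a long segment}
We say that a polygon $Q$ \emph{covers} an open segment $I\subset\partial P$ \emph{from within $P$} if $Q\cap P$ is a neighbourhood of $I$ relative to $P$.

\begin{lemm}\label{lemm:wide}
Let $Q$ be a convex polygon with at most $N$ sides. Suppose that $Q$ covers, from within $P$, an open segment $I\subset J$ of Euclidean length greater than $10N$. Then $\partial P\subset Q$.
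\end{lemm}

The idea is that $\partial Q$ would otherwise have to cross $P$, meeting both long sides almost perpendicularly. Since these sides diverge, that is incompatible with convexity.

\begin{proof}
Let $W$ be the component of $Q\cap P^\circ$ adjacent to $I$. Nearby points of $P^\circ$ are joined by a unique geodesic, namely the straight segment. So $Q\cap P^\circ$ is locally convex in the Euclidean sense. By the Tietze--Nakajima theorem \cite{Val}, a closed, connected, locally convex subset of the plane is convex. Applying this to the components of $Q\cap C$, for compact convex sets $C\subset P^\circ$, shows that $W$ is Euclidean convex.

The set $\partial W\cap P^\circ$ lies in $\partial Q$. By Lemma~\ref{lemm:geod}(i), it is covered by finitely many geodesic segments of total length at most $10N$. Thus $\overline W\subset Q$ is a Euclidean convex polygon. It meets the top of $P$ in a segment $A\supset I$. Let $a$ be the endpoint of $A$ nearer to $o$. We claim that $a=o$.

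Suppose not. Follow $\partial W$ from $a$ into $P^\circ$ until it first returns to $\partial P$, at a point $b$. The resulting polygonal arc $\beta$ has Euclidean length at most $10N$. So $b$ is not on the short side, which has Euclidean distance at least $M/2$ from $a$. Nor is $b$ on the top, since it would then be the other endpoint of $A$. Hence $b$ is an interior point of the bottom.

Let $Z$ be the Euclidean polygon bounded by $[o,a]$, $\beta$ and $[b,o]$. The convex set $W$ lies on the other side of $\beta$, so the angles of $Z$ at the interior vertices of $\beta$ are at least $\pi$. By the angle sum formula, its angles at $o$, $a$ and $b$ add up to at most $\pi$. The angle at $o$ is $2\alpha$, where $\sin\alpha=(1+M^2)^{-1/2}>\lambda$. By Lemma~\ref{lemm:geod}(iv), the angles at $a$ and $b$ are at least $\arccos\lambda>\pi/2-\alpha$. This contradiction proves the claim.

So $Q$ contains $[o,q]$ for a point $q\in I$. By convexity it also contains a geodesic from $o$ to $q$, and hence $u$ and $v$ by Lemma~\ref{lemm:geod}(iii). By convexity and Lemma~\ref{lemm:geod}(ii), it then contains $[o,v]$, $[v,u]$ and $[u,q]$.
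\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}
Let $\varepsilon$ be smaller than both $\diam P_0$ and $\diam(X\setminus\bigcup_kP_k)$. Suppose that $X$ has a decomposition into convex polygons of diameter at most $\varepsilon$, each with at most $N$ sides and at most $N$ neighbours.

There are finitely many vertices, so some $P_k^\circ$ contains none. By Lemma~\ref{lemm:geod}(i) it meets no side, and hence $P_k$ lies in a single polygon. We show that if $P_{k+1}$ lies in a single polygon $Q$, then $P=P_k$ also lies in a single polygon. By induction $P_0$ then does, contradicting the choice of $\varepsilon$.

We have $J\subset Q$. By Lemma~\ref{lemm:geod}(ii), each side of $Q$ meets $J$ in a connected set. Removing the at most $2N$ endpoints of these sets leaves an open segment $I_0\subset J$ of Euclidean length greater than $M/(2N+1)$ that lies either in $Q^\circ$ or in $\partial Q$. In the first case put $Q'=Q$ and $I=I_0$.

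In the second case $I_0$ is covered by the other polygons. Each of them meets $I_0$ in a connected set, by convexity and Lemma~\ref{lemm:geod}(ii). At most $N$ of them meet it in more than a point. So one of them, say $Q'$, contains an open segment $I\subset I_0$ of Euclidean length greater than
\[
\frac{M}{N(2N+1)}\geq10N.
\]
This segment is an arc of $\partial Q'$, and $Q'$ is disjoint from $P_{k+1}^\circ$.

In either case $Q'$ covers $I$ from within $P$, so $\partial P\subset Q'$ by Lemma~\ref{lemm:wide}. The Jordan curve $\partial P$ bounds a disk inside $Q'$, which must be $P$ or $X\setminus P^\circ$. The latter has diameter greater than $\varepsilon$. Hence $P\subset Q'$, which proves the theorem for a single $N$.

To treat all $N$ at once, take pairwise disjoint round disks $B_3,B_4,\dots$ in a flat part of the Riemannian surface, converging to a point $z$. Place in $B_N$ a scaled copy of the construction for $N$, with $B_N$ in the role of $B(0,10M)$, and put $\rho=1$ elsewhere. The resulting distance is at most the Riemannian one. It is positive, since $\rho$ is bounded away from zero outside each neighbourhood of $z$. So it is a geodesic metric that induces the given topology and has finite Hausdorff $2$-measure. Geodesics between points of the $N$-th stack stay in $B_N$, and the argument above applies to each stack unchanged. \qed

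\section{Non-compact surfaces}\label{sec:plane}
For Theorem~\ref{thm:plane} we use a similar propagation, now without convexity. Each step loses a factor depending on $N$. On a non-compact surface there is room to compensate for this loss by stretching the cells more and more.

\subsection{Columns of squares}
For $j\geq1$ put $w_j=2^{-j-1}$. Divide the column $[2^{-j},2^{-j}+w_j]\times[0,j]$ into squares $P_{j,1},\dots,P_{j,n_j}$ of side $w_j$, numbered from the bottom. To the square $P_{j,i}$ attach the numbers
\[
t_{j,i}=w_j(18j^2)^{1-i},\qquad
H_{j,i}=\begin{cases}3w_j,&i<n_j,\\3j,&i=n_j,\end{cases}
\qquad \Lambda_{j,i}=\frac{8jH_{j,i}}{t_{j,i}}.
\]
In the interior of this square use the flat length element given by
\[
ds^2=\Lambda_{j,i}^2\,dx^2+(H_{j,i}/w_j)^2\,dy^2,
\]
which is at least three times the Euclidean one. Outside the open squares use the Euclidean length element. Let $d$ be the resulting length metric, so that $d(a,b)\geq|a-b|$.

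Two boundary points of a square are joined along its boundary by a path of at most twice their Euclidean distance. Hence $d(a,b)\leq2|a-b|$ whenever $a$ and $b$ lie outside the open squares. Moreover, each point of $P_{j,i}$ is within distance $H_{j,i}/2$ of $\partial P_{j,i}$.

The squares accumulate only on the $y$-axis, and the top squares leave every compact set. The estimates above therefore show that $d$ induces the Euclidean topology. Since $d$ dominates the Euclidean metric, it is complete, and hence geodesic.

A curve crossing an open square is longer than a boundary arc with the same endpoints. So a geodesic meets $P_{j,i}^\circ$ in at most two straight segments, and misses it if its endpoints lie outside $P_{j,i}^\circ$. The diameter of $P_{j,i}$ is at most $2H_{j,i}$. Hence each of these segments projects to an interval of the $x$-axis of Euclidean length at most
\begin{equation}\label{eq:proj}
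2H_{j,i}/\Lambda_{j,i}=t_{j,i}/(4j).
\end{equation}
Finally, any segment in a side of a square is the only geodesic between its endpoints.

\subsection{Proof of Theorem~\ref{thm:plane}}
Consider an edge-to-edge decomposition whose polygons have at most $N$ sides. The bottom squares $P_{j,1}$ are disjoint and lie in a compact set, which contains finitely many vertices. So for all large $j$ the open square $P_{j,1}^\circ$ meets no side, and $P_{j,1}$ lies in a single polygon. Fix such a $j\geq N$, drop it from the subscripts, and put $m=2N+1\leq3j$.

We claim that for each $i$ some polygon $Q$ covers, from within $P_i$, an open segment of the bottom of $P_i$ of Euclidean length at least $t_i$. This holds for $i=1$. Suppose that it holds for $i$.

The set $\partial Q\cap P_i^\circ$ consists of at most $2N$ segments. By \eqref{eq:proj}, their projections have total length at most $t_i/2$. So the covered segment contains an open subsegment of Euclidean length at least $t_i/(2m)$ such that the open vertical strip $R\subset P_i^\circ$ above it misses $\partial Q$. Since $R$ is connected and meets $Q$, we have $\overline R\subset Q$.

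Let $i<n_j$. Each side of $Q$ meets the top of $R$ in a connected set. Removing at most $2N$ endpoints leaves an open segment $I$ of Euclidean length at least $t_i/(2m^2)\geq t_{i+1}$ that lies either in $Q^\circ$ or inside a single side of $Q$. In the first case $Q$ covers $I$ from within $P_{i+1}$. In the second case the other polygon with that side does. This proves the claim.

Now let $i=n_j$. The centre of $R$ has distance at least
\[
\min\{H_i/2,\ \Lambda_it_i/(4m)\}=H_i/2=3j/2
\]
from $\partial P_i$, and $\overline R$ meets $\partial P_i$. Hence $\diam Q\geq3j/2$. Since $j$ can be arbitrarily large, the diameters of the polygons are unbounded. \qed

\end{document}
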